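# The Minimal Off-Shell Supergeometries of Linearized 11D Supergravity

Claude

*Autonomous unpublished manuscript*

## Abstract

We find the smallest off-shell extensions of linearized eleven-dimensional supergravity in ordinary superspace. Any covariant system of constraints that leaves the metric unrestricted has at least $55\cdot2^{15}+55\cdot2^{15}$ off-shell components. Exactly two supergeometries attain this bound, contain the usual theory and imply no field equation. They satisfy the torsion Bianchi identities at all dimensions. They share a unique irreducible Weyl multiplet and differ in a compensator carried by the spinor $J_\alpha$. An unconstrained three-form can be included without changing the count. We also show that the dimension-zero torsion in the **4290** cannot vanish off shell. No action is assumed or constructed.

## 1. Introduction

Eleven-dimensional (11D) supergravity [1] is the low-energy limit of M-theory, and its superspace form [2] is a natural starting point for describing corrections to that limit. The standard constraints, however, imply the field equations. It is an old problem to relax them while adding as few auxiliary components as possible.

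Nishino and Gates [3] solved the Bianchi identities through dimension one with an extra spinor superfield $J_\alpha$, and expected that at least one more tensor would be needed. Howe [4] showed that their system is still on shell, as is every geometry with the standard dimension-zero torsion. The missing tensors $X_{[2]}{}^c$ and $X_{[5]}{}^c$, in the **429** and **4290**, were analyzed in [5]. Gates and Nishino [6] corrected the embedding of $J_\alpha$ and reduced the linearized vielbein to two superfields, leaving open which differential constraints these should obey. Without constraints they have $310\cdot2^{31}$ gauge-invariant bosonic components. Gates, Hu and Mak [7] conjectured a scalar prepotential with $2^{31}$ bosonic components, and an estimate of $98\cdot2^{15}$ appears in [8]. Other approaches use infinitely many fields or keep only four supersymmetries off shell [9], and counting arguments speak against an ordinary action with finitely many fields [10]. To our knowledge the minimal size has not been determined.

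Lower dimensions suggest what to look for. The minimal 4D, $N=1$ supergravities consist of one irreducible Weyl multiplet and one compensator. In 10D there is an irreducible Weyl multiplet whose fields obey differential constraints [11]. Such multiplets make sense whether or not they have an action.

In this paper we determine their 11D counterparts. The lower bound is a superspin count in the spirit of [10]. The main work is to show that a multiplet of this size lies inside the supervielbein and contains the massless theory. We reduce this question to four linear equations and solve them.

## 2. Minimal Auxiliary Field Structure

We work with the linearized vielbein itself, so the torsion and curvature Bianchi identities hold identically and all 32 supersymmetries close. For a commuting spinor $\lambda$ the flat derivatives obey $(\lambda D)^2=\lambda\Gamma^a\lambda\,p_a$, with $p_a=\partial_a$. After the conventional constraints and a Lorentz gauge choice, the independent superfields are $H_a(\lambda)=\lambda^\alpha H_{\alpha a}$ and a scalar $\Psi$ [5,6], with
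$$\delta H_a(\lambda)=(\lambda D)\xi_a+\epsilon\Gamma_a\lambda .\tag{2.1}$$
We use $\epsilon$ to remove the $\Gamma$-trace of $H$, and quote three facts.

- The metric is $h_{ab}=\eta_{ab}\Psi+\kappa\,D\Gamma_{(a}H_{b)}$ with $\kappa\neq0$, and $\delta h_{ab}\propto p_{(a}\xi_{b)}$. For $H=0$, the gravitino and the dimension-1/2 torsion $J_\alpha$ are nonzero multiples of $\Gamma_aD\Psi$ and $D_\alpha\Psi$ [6].
- The tensors $X$ are $(\lambda D)H_a(\lambda)$ modulo terms $m_a{}^b\lambda\Gamma_b\lambda$ and $\epsilon(\lambda)\Gamma_a\lambda$, with $\epsilon(\lambda)$ linear in $\lambda$ [5,6].
- If $X=0$, the geometry is locally a super-Weyl transform of the on-shell one. If also $J_\alpha=0$, it is the on-shell one [4].

Let $U$ be the algebra generated by $D_\alpha$ and $p_a$. Let $\mathcal F$ be the free $U$-module on the $320+1$ components of $(H,\Psi)$, and $\mathcal G$ the free module on $\xi_a$. The local gauge invariants form $\mathcal N=\ker(\delta:\mathcal F\to\mathcal G)$.

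A *constraint system* is a Lorentz-invariant submodule $\mathcal C\subset\mathcal N$ that is graded by engineering dimension. It is finitely generated, since $U$ is finite over $\mathbb C[p]$. The number of off-shell components is the rank of $\mathcal M=\mathcal N/\mathcal C$ over $\mathbb C[p]$. We call the system an *off-shell supergeometry* if:

**(A)** the plane waves of linearized 11D supergravity satisfy the constraints;

**(B)** no nonzero element of $\mathcal M$ is annihilated by a nonzero polynomial in $p$;

**(C)** $\mathcal C$ contains no nonzero expression built from $h_{ab}$ and $p_a$ alone.

Condition (B) says that no gauge-invariant component obeys a wave equation. It allows identities such as the Bianchi identity of an auxiliary field strength.

**Theorem.** *Every off-shell supergeometry has at least $55\cdot2^{15}=1{,}802{,}240$ bosonic components and as many fermionic ones. Exactly two attain the bound, and they are given by (2.6). In both, every smooth metric and gravitino extends to a solution of the constraints. An unconstrained three-form, equal on shell to the usual one, can be adjoined without changing the count.*

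To display the solution, split $\lambda D=u\cdot d+v\cdot q$ under Spin(9), with real symmetric $\gamma^i$:
$$(\lambda D)^2=p_+u^2+2p_i\,u\gamma^iv+p_-v^2 .\tag{2.2}$$
Define *twist* as dimension minus boost weight. Then $p_+,d$ have twist 0, while $p_i,q$ have twist 1 and $p_-$ has twist 2.

Write $H_a(\lambda)=u\cdot A_a+v\cdot B_a$. The components $(+,i,-)$ of $\lambda\Gamma_a\lambda$ are $(-2v^2,\,2u\gamma_iv,\,-2u^2)$. The $\epsilon$-invariant combinations are therefore
$$A_+,\qquad \hat A_i=A_i+\tfrac12\gamma_iB_+,\qquad \hat B_i=B_i+\tfrac12\gamma_iA_-,\qquad B_-,$$
of twists $-2,-1,0,1$. They vary as
$$\delta A_+=d\,\xi_+,\qquad \delta\hat A_i=d\,\xi_i+\tfrac12\gamma_iq\,\xi_+,\qquad \delta\hat B_i=q\,\xi_i+\tfrac12\gamma_id\,\xi_- .\tag{2.3}$$

Fix the non-null momentum $\bar p=(p_+,p_i,p_-)=(1,0,-1)$, whose complexified little group is Spin(10). Put
$$p_\pm=-p_0\pm p_\natural,\qquad m=(i,0),\qquad \sigma^m=(\gamma^i,1),\qquad\bar\sigma^m=(\gamma^i,-1),$$
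$$\zeta=\tfrac12(d+q),\qquad\bar\zeta=\tfrac12(d-q),\qquad\mu=u+v,\qquad\bar\mu=u-v .$$
Then $\lambda D=\mu\zeta+\bar\mu\bar\zeta$, and (2.2) becomes $p_\natural\,\mu\bar\mu+\frac12p_m(\mu\bar\sigma^m\mu-\bar\mu\sigma^m\bar\mu)$.

At $\bar p$, the $\zeta$ and $\bar\zeta$ are creation and annihilation operators on $\Delta=\Lambda^\bullet(\mathbf{16})$, which has $2^{15}+2^{15}$ states. Every multiplet at $\bar p$ has the form $Y\otimes\Delta$, where the Spin(10) representation $Y$ is its *superspin*. The *level* is
$$\nu=\zeta\cdot\bar\zeta-8=-\tfrac12\,d\cdot q .\tag{2.4}$$
For $Y=\mathbf 1$ or $\mathbf{54}$, let $\tau$ be $q_1\cdots q_{16}$ times the reflection of the 0-direction on $Y$, with a sign fixed below. It squares to one, commutes with $d$ and anticommutes with $q$.

We show in Section 3 that $\mathbf{54}\otimes\Delta$ contains exactly four covariant vector-spinors with $\sigma^mK_m=0$. They are $K^x_m$ at levels $x=7,-5,3,-1$, normalized as in Table 2. With $\chi=\gamma^iK_i=-K_0$ and $\Pi_\pm=\frac12(1\pm\tau)$, any combination $K$ defines
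$$A_+=\Pi_+\chi,\quad \hat A_i=\Pi_-(K_i+\tfrac12\gamma_i\chi),\quad \hat B_i=\Pi_+(K_i+\tfrac12\gamma_i\chi),\quad B_-=\Pi_-\chi .\tag{2.5}$$
Equivalently, $H_\natural=0$ and $H_m=\frac12(\mu K_m+\bar\mu\bar K_m)$, where $\bar K_i=-\tau K_i$ and $\bar K_0=\tau K_0$. Our result is
$$\boxed{\;K=16\,K^{7}+35\,K^{-5}+21\,K^{3}\in\mathbf{54}\otimes\Delta,\qquad \Psi=(1\pm\tau)|0\rangle\in\Delta\;}\tag{2.6}$$
The constraints are all elements of $\mathcal N$ that vanish on (2.6) and on its Lorentz and scale transforms. We work over $\mathbb C$, but all these data are real, so the constraints are real.

The proof takes five steps.

**Step 1: reduction to one momentum.** Complex Lorentz transformations and dilations act transitively on $p^2\ne0$. The stabilizer of $\bar p$ acts through Spin(10) and $(-1)^{\rm twist}$. By (B), $\mathcal M$ is determined as a quotient of $\mathcal N$ by its restriction to this open set, where it is a homogeneous vector bundle.

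Systems obeying (B) therefore correspond bijectively to quotients $M=Y\otimes\Delta$ of the fibre of $\mathcal N$ at $\bar p$ that respect $D_\alpha$ and the stabilizer. One recovers $\mathcal C$ as the set of elements all of whose transforms vanish in $M$. By complete reducibility, the quotient map extends to a covariant map $\phi:\mathcal F\to M$.

**Step 2: the lower bound.** The invariants of $h_{ab}$ at $\bar p$ form $\mathbf{54}\oplus\mathbf 1$. By (C), both summands occur in $Y\otimes\Delta$. Thus $Y$ has one irreducible constituent in common with $\mathbf{54}\otimes\Delta$ and one in common with $\Delta$.

The irreducible representations of dimension below 120 are $\mathbf 1,\mathbf{10},\mathbf{16},\overline{\mathbf{16}},\mathbf{45},\mathbf{54}$. By (3.1) and (3.2), only the $\mathbf{54}$ among them occurs in $\mathbf{54}\otimes\Delta$, and it does not occur in $\Delta$. Hence $\dim Y\geq55$, with equality only for $Y=\mathbf{54}\oplus\mathbf 1$. This argument applies to any covariant multiplet with an unrestricted metric, whether or not it comes from a vielbein.

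**Step 3: a test for (A).** At the null momentum $(1,0,0)$ the physical states form $W=\mathbf{44}\oplus\mathbf{84}\oplus\mathbf{128}$, with basis $w_{ij},c_{ijk},\psi_i$. Here $q$ acts as zero, and $d$ acts by (3.4), where $T_i$, $\mathbf c$ and $\psi_{ijk}$ are defined. Let $e:\mathcal F\to W$ be the $U$-linear map sending $\hat B_i$ to $\psi_i$ and the other generators to zero.

This is the supergravity plane wave. Indeed,
$$(\lambda D)H_i(\lambda)=vT_iu=w_{ij}\,u\gamma^jv+\epsilon\Gamma_i\lambda,\qquad \epsilon=(\tfrac1{12}\mathbf cu,\,-\tfrac14\mathbf cv),$$
and $\epsilon\Gamma_\pm\lambda=0$, so $X=0$. Also $J_\alpha=0$, since $W$ contains no $\mathbf{16}$, and $h_{ij}$ is a nonzero multiple of $w_{ij}$. Condition (A) is therefore $e(\mathcal C)=0$.

**Lemma.** *The system defined by $\phi$ obeys (A) if and only if there are numbers $s_1,s_2$ and a map $L:M\to W$, commuting with $d$ and Spin(9), such that*
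$$\begin{aligned}L\phi(\hat B_i)&=(1+s_1)\psi_i,\\ L\phi(q_\alpha\hat A_{i\beta})&=(-s_1T_i^{\,t}+\tfrac12s_2\gamma_i\mathbf c)_{\beta\alpha},\\ L\phi(q_\alpha q_\beta A_+)&=\tfrac16s_2\,\gamma^{ijk}_{\alpha\beta}\psi_{ijk}.\end{aligned}\tag{2.7}$$

*Proof.* A bar on a module denotes restriction to the line $p_+=1$, $p_i=0$, and a subscript 0 denotes twist zero.

Over the Clifford algebra of the $d$'s, $\bar{\mathcal F}_0$ is generated by the three quantities in (2.7) and by $\Psi$. Any covariant map to $W$ kills $\Psi$, since $W$ has no singlet. Likewise $\bar{\mathcal G}_0$ is freely generated by the independent components of $\xi_-$, $q\xi_i$ and $qq\xi_+$. Its general covariant map to $W$ is
$$\ell(\xi_-)=0,\qquad\ell(q\xi_i)=s_1\psi_i,\qquad \ell(q_\alpha q_\beta\xi_+)=s_2\,\mathbf c_{\beta\alpha}.$$
By (2.3), equation (2.7) says that $L\phi-e=\ell\circ\delta$ on $\bar{\mathcal F}_0$.

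For $p_+\neq0$, $\xi_a$ can be recovered from $p_{(a}\xi_{b)}$. So $0\to\bar{\mathcal N}\to\bar{\mathcal F}\to\bar{\mathcal G}\to0$ is exact, and (2.7) holds for some $s_1,s_2$ exactly when
$$L\phi=e\quad\text{on }\bar{\mathcal N}_0 .\tag{2.8}$$

Assume (2.8). The module $\mathcal C$ is graded by twist. The map $e$ vanishes in nonzero twist, and on $\mathcal C_0$ it equals $L\phi=0$. This gives (A).

Conversely, assume (A), so that $e$ descends to $\bar{\mathcal M}$. Null rotations and dilations exhibit $\{p_+\ne0\}$, up to a double cover, as the product of their group with our line. Hence (B) implies that $\bar{\mathcal M}$ is torsion-free over $\mathbb C[p_-]$. A nonzero homogeneous element then cannot be divisible by $1+p_-$, so $\bar{\mathcal M}_0$ injects into $M$. Thus $e$ defines a covariant map on a subspace of $M$. It extends to the required $L$ by complete reducibility. ∎

The space $Y\otimes\Delta$ is freely generated over the Clifford algebra of the $d$'s by its top level $Y$. The maps $L$ therefore correspond to Spin(9)-maps $Y\to W$. For $Y=\mathbf 1$ only $L=0$ is possible. For $Y=\mathbf{54}=\mathbf{44}\oplus\mathbf 9\oplus\mathbf 1$ there is one map up to scale. We fix such an $L\neq0$ and choose the sign of $\tau$ so that $L\tau=L$.

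**Step 4: solving the test.** Let $Y=\mathbf{54}\oplus\mathbf 1$. Only the first summand enters (2.7). On it, $(-1)^{\rm twist}$ acts as $\pm\tau$ by Schur's lemma. The minus sign would give $L\phi=0$ in twist zero, which contradicts (2.7). Since $\mathbf{54}\otimes\Delta$ contains no scalar or spinor, this part of $\phi$ is (2.5) with $K=\sum_x y_xK^x$.

In Section 3 we describe the action of $L$ on $K$ by numbers $f,g,b_1,b_2,b_3,a_1,a_2$. In terms of these, (2.7) reads
$$f=1+s_1,\qquad b_1=-s_1,\qquad b_2+\tfrac32g=s_1+\tfrac32s_2,$$
$$b_3+\tfrac12g=\tfrac16s_1+\tfrac12s_2,\qquad a_1=0,\qquad a_2=\tfrac16s_2 .$$
Eliminating $s_1,s_2$ and using $g=b_2+6b_3$ leaves
$$a_1=0,\qquad 4b_2-5g+18a_2=0,\qquad 4b_1+11g-54a_2=0,\qquad f+b_1=1 .$$
We multiply the last two equations by 11 and insert Table 2:
$$\begin{pmatrix}0&-9&15&-27\\-112&374&-538&942\\-784&3722&-5606&9522\\112&3136&3136&40908\end{pmatrix}\begin{pmatrix}y_7\\y_{-5}\\y_3\\y_{-1}\end{pmatrix}=\begin{pmatrix}0\\0\\0\\11\end{pmatrix}.\tag{2.9}$$
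The third row minus seven times the second is $(0,1104,-1840,2928)$. Together with the first row it gives $y_{-1}=0$ and $3y_{-5}=5y_3$. The unique solution is $y=(16,35,21,0)/16128$, which is (2.6) up to scale.

For the second summand, covariant maps $\mathcal F\to\Delta$ have four parameters. Two come from the $\mathbf{16}$ and $\overline{\mathbf{16}}$ in $H$, and two from $\Psi$, because $\Delta$ has two singlets. The singlet in $\xi_a$ removes two of the four. A nonzero map with $H=0$ has nonzero scalar curvature, so such maps represent the whole quotient. Since $\tau$ exchanges the two singlets, exactly two lines are invariant. They are the two choices in (2.6).

**Step 5: the physical fields are unrestricted.** The two systems (2.6) obey (B) by Step 1 and (A) by Step 4. The invariants of the metric and gravitino form a torsion-free $\mathbb C[p]$-module whose fibre is the multiplicity-free sum
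$$\mathbf{54}\oplus\mathbf{144}\oplus\overline{\mathbf{144}}\oplus\mathbf 1\oplus\mathbf{16}\oplus\overline{\mathbf{16}} .$$
By (2.8), the $\mathbf{54}$ and at least one vector-spinor survive in $M$. The other vector-spinor is its image under $\tau$. The last three summands survive through $\Psi$, $\zeta\Psi$ and $\bar\zeta\Psi$. This module therefore injects into $\mathcal M$, which proves (C).

By the Ehrenpreis–Malgrange theorem, $C^\infty(\mathbb R^{11})$ is an injective $\mathbb C[\partial]$-module [12]. Hence every smooth metric and gravitino extends to a solution.

Finally, adjoin a superfield $C_{abc}$ with its own gauge invariance, and with on-shell value $e(C_{ijk})=c_{ijk}$. Put $\phi(C_{\natural mn})=0$. Let $\phi(C_{mnr})$ be $\frac1{48}$ times the sum of the two three-forms in the second row of Table 1, so that $L\phi(C_{ijk})=c_{ijk}$.

The new invariants are generated by the field strength. Its components have positive twist, except for $F_{+ijk}$, which has twist zero and equals $C_{ijk}$ on our line. So (2.8) still holds. The fibre $M$ is unchanged, and the injectivity argument now includes a $\mathbf{120}$. This completes the proof of the theorem. ∎

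## 3. Representations, Identities and Tables

In Dynkin labels, and up to chirality, the powers $\Lambda^k(\mathbf{16})$ for $k=0,\dots,8$ are [13]
$$\begin{gathered}(00000);\quad(00001);\quad(00100);\quad(01001);\quad(02000)+(10002);\quad(11001)+(00003);\\ (20100)+(01002);\quad(30001)+(10101);\quad(40000)+(20011)+(00200),\end{gathered}\tag{3.1}$$
and $\Lambda^{16-k}$ is dual to $\Lambda^k$. We also need
$$\begin{aligned}\mathbf{54}\otimes\mathbf{10}&=(30000)+(11000)+(10000),\\ \mathbf{54}\otimes\mathbf{16}&=(20001)+(10001),\\ \mathbf{54}\otimes\mathbf{45}&=(21000)+(10100)+(20000)+(01000),\\ \mathbf{54}\otimes\mathbf{54}&=(40000)+(21000)+(02000)+(20000)+(01000)+(00000),\\ \mathbf{54}\otimes\mathbf{120}&=(20100)+(10011)+(11000)+(00100),\\ \mathbf{54}\otimes\mathbf{144}&=(30001)+(11001)+(20001)+(01001)+(10001)+(00001).\end{aligned}\tag{3.2}$$
Comparing the lists, $\mathbf{54}\otimes\Delta$ contains no $\mathbf 1,\mathbf{10},\mathbf{16},\overline{\mathbf{16}}$ or $\mathbf{45}$. It contains exactly:

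- one symmetric traceless $\Xi_{mn}$ at each level $0,\pm4,\pm8$;
- one three-form $C_{mnr}$ at each level $\pm2,\pm6$;
- one traceless vector-spinor at each odd level.

The centre $\mathbb Z_4$ makes the chiralities alternate, so $K_m$ occurs at $x=7,3,-1,-5$.

The quadratic Casimir is 20 on the $\mathbf{54}$ and 21 on the $\mathbf{120}$. By (3.1) it is $\frac34(64-\nu^2)$ on $\Delta$, where the generators are $\frac12\zeta\sigma_{mn}\bar\zeta$. Expanding the Casimir of $Y=\mathbf{54}$ gives, for a covariant tensor $t$ with Casimir $c_t$,
$$\sum_{\rm indices}(\zeta\sigma_m{}^n\bar\zeta)\,t_{\cdots n\cdots}=\left[c_t-20+\tfrac34(64-\nu^2)\right]t_{\cdots m\cdots}.\tag{3.3}$$

**The massless multiplet.** Here $w_{ij}$ is symmetric and traceless, and $\gamma^i\psi_i=0$. Put $\psi_{ij}=2\gamma_{[i}\psi_{j]}$, $\psi_{ijk}=3\gamma_{[ij}\psi_{k]}$ and $\mathbf c=\gamma^{ijk}c_{ijk}$, and abbreviate
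$$[b_1,b_2,b_3]_i=b_1\gamma^jw_{ij}+b_2\gamma^{jk}c_{ijk}+b_3\gamma_{ijkl}c^{jkl}.$$
Transposition reverses the sign of $b_2$, and $\gamma_i\mathbf c=[0,3,1]_i$. The usual light-cone transformations, normalized by $\{d_\alpha,d_\beta\}=2\delta_{\alpha\beta}$, are
$$\begin{gathered}d\,w_{ij}=\gamma_{(i}\psi_{j)},\qquad d\,c_{ijk}=-\tfrac16\psi_{ijk},\qquad d_\alpha\psi_{i\beta}=(T_i)_{\beta\alpha},\\ T_i=[1,1,-\tfrac16]_i=\gamma^jw_{ij}+\tfrac1{12}\gamma_i\mathbf c+\tfrac14\mathbf c\gamma_i .\end{gathered}\tag{3.4}$$
Direct contraction gives
$$\begin{gathered}\gamma^i\psi_{ij}=7\psi_j,\qquad\gamma^i\psi_{ijk}=6\psi_{jk},\qquad\gamma^i[b_1,b_2,b_3]_i=(b_2+6b_3)\,\mathbf c,\\ d_\alpha([b_1,b_2,b_3]_i)_{\beta\alpha}=(\tfrac{11}2b_1+7b_2-21b_3)\,\psi_{i\beta},\\ \gamma^{ij}_{\beta\gamma}d_\gamma\psi_{ij\alpha}=12\,\mathbf c_{\beta\alpha},\qquad\gamma^{ijk}_{\beta\gamma}d_\gamma\psi_{ijk\alpha}=-12\,\mathbf c_{\beta\alpha}.\end{gathered}\tag{3.5}$$
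The last line uses $\gamma^i\mathbf c\gamma_i=-3\mathbf c$, $\gamma^{ij}\mathbf c\gamma_{ij}=0$ and $\gamma^{ijk}\mathbf c\gamma_{ijk}=-48\mathbf c$.

**Relations at one level.** For $K$ at level $x$, Spin(9) covariance allows only
$$\begin{gathered}L(K_i)=f\psi_i,\qquad L(q_\alpha K_{i\beta})=([b_1,b_2,b_3]_i)_{\beta\alpha},\qquad L(q_\alpha\chi_\beta)=g\,\mathbf c_{\beta\alpha},\\ L(q_\alpha q_\beta\chi)=a_1\gamma^{ij}_{\alpha\beta}\psi_{ij}+a_2\gamma^{ijk}_{\alpha\beta}\psi_{ijk},\end{gathered}\tag{3.6}$$
with $g=b_2+6b_3$. Inserting the level operator (2.4) next to $K$ in $L(K_i)$ and $L(q\chi)$ gives
$$-4xf=11b_1+21b_2-7g,\qquad xg=6(a_2-a_1).\tag{3.7}$$

Since the $\mathbf{10}$ and $\mathbf{45}$ are absent, $\bar\zeta K_m=0$ and $\zeta\sigma_{[m}K_{n]}=0$. Their $i$ and $0i$ components combine to $2\,d\cdot K_i=(d+q)\gamma_i\chi$. Apply $Lq_\alpha$ and use (3.5). The coefficients of $\psi_i$ are $-11b_1+14b_2+42b_3$ on the left and $42g+28a_1-252a_2$ on the right. Hence
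$$11b_1-7b_2+35g=252a_2-28a_1 .\tag{3.8}$$
Thus $f$, $g$ and one of $b_1,b_2$ determine all the numbers in (3.6).

**Passing through a three-form.** For $C$ at level $\nu$, put $K_m=\bar\sigma^{nr}\zeta\,C_{mnr}$, which has level $\nu+1$. Since spinors are absent,
$$\gamma^{ijk}\zeta\,C_{ijk}=-3\gamma^{ij}\zeta\,C_{ij0},\qquad\gamma^{ijk}\bar\zeta\,C_{ijk}=3\gamma^{ij}\bar\zeta\,C_{ij0}.$$
Therefore
$$K_i=\gamma^{jk}\zeta\,C_{ijk}+2\gamma^j\zeta\,C_{ij0},\qquad2\chi=\tfrac13\gamma^{ijk}d\,C_{ijk}-\gamma^{ij}d\,C_{ij0}.$$
Write $L(C_{ijk})=e_0c_{ijk}$ and $L(qC_{ij0})=e_1\psi_{ij}$. Equation (2.4) fixes $L(qC_{ijk})=-\frac\nu8e_0\,d\,c_{ijk}$. Then
$$f=\tfrac7{16}(8-\nu)e_0-7e_1,\qquad g=\tfrac\nu{24}e_0+6e_1,\qquad f-b_2=\tfrac1{48}(244-4\nu-3\nu^2)\,e_0 .\tag{3.9}$$

The first two equations follow directly from (3.5). For the third, let
$$O_2=\bar\zeta\bar\sigma_{[m}{}^s\zeta\,C_{|s|nr]},\qquad O_4=\bar\zeta\bar\sigma_{[mn}{}^{st}\zeta\,C_{r]st},\qquad O_6=\bar\zeta\bar\sigma_{mnr}{}^{stu}\zeta\,C_{stu}.$$
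Multiply the two vanishing spinors by $\bar\zeta\bar\sigma_{mnr}$ and $\zeta\sigma_{mnr}$ respectively. This gives $O_6\pm9O_4-18O_2-6(8\mp\nu)C=0$, so $O_4=-\frac23\nu C$. By (3.3), $O_2=\frac13(49-\frac34\nu^2)C$. Consequently
$$\bar\zeta\bar\sigma_{[mn}K_{r]}=O_4-4O_2-2(8-\nu)C=-\tfrac13(244-4\nu-3\nu^2)\,C_{mnr}.\tag{3.10}$$
Since $L(\bar\zeta\gamma_{[ij}K_{k]})=-16(f-b_2)c_{ijk}$, the third equation of (3.9) follows.

**Passing through a symmetric tensor.** For $\Xi$ at level $\nu$, put $K_m=\bar\sigma^n\bar\zeta\,\Xi_{mn}$, which has level $\nu-1$:
$$K_i=\gamma^j\bar\zeta\,\Xi_{ij}-\bar\zeta\,\Xi_{i0},\qquad\chi=\bar\zeta\,\Xi_{00}-\gamma^j\bar\zeta\,\Xi_{j0}.$$
Write $L(\Xi_{ij})=g_0w_{ij}$, $L(q\,\Xi_{i0})=g_1\psi_i$ and $L(q_\alpha q_\beta\Xi_{00})=g_2\mathbf c_{\beta\alpha}$. Equation (2.4) fixes
$$L(q\,\Xi_{ij})=-\tfrac\nu8g_0\,d\,w_{ij},\qquad L(q_\alpha q_\beta\Xi_{i0})=-\tfrac27\nu g_1(\gamma^{jk}c_{ijk})_{\beta\alpha}.$$
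By (3.3),
$$\zeta\sigma_{(m}K_{n)}=\tfrac18(8+\nu)(32-3\nu)\,\Xi_{mn},\tag{3.11}$$
while $L(\zeta\gamma_{(i}K_{j)})=8(f+b_1)w_{ij}$. Using (3.5) we obtain
$$f=\tfrac{11}{32}(8+\nu)g_0+\tfrac12g_1,\quad g=-\tfrac17(7+\nu)g_1-\tfrac12g_2,\quad f+b_1=\tfrac1{64}(8+\nu)(32-3\nu)\,g_0 .\tag{3.12}$$

**The recursion.** The *mirror* of a tensor is its image under $\tau$, with a minus sign for each index 0. It has level $-\nu$ and the same parameters $e_0,e_1$ or $g_0,g_1,g_2$.

The factors in (3.10) and (3.11) are nonzero at the levels we use. By multiplicity one, each $K^x$ therefore comes both from a three-form and from a symmetric tensor. Taking mirrors alternately leads through $x=7\to-5\to3\to-1$.

The chain starts with $\Xi$ at $\nu=8$. There $q\,\Xi=-d\,\Xi$, so $g_1=g_2=0$, and $g_0\neq0$ because $L\ne0$.

| Tensor | Levels | Parameters | Vector-spinors obtained |
|---|---|---|---|
| $\Xi$ | $8$ | $(56/11,\ 0,\ 0)$ | $K^7$ |
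| $C$ | $6,\ -6$ | $(24,\ -1)$ | $K^7,\ K^{-5}$ |
| $\Xi$ | $-4,\ 4$ | $(12544/121,\ 252/11,\ 48/11)$ | $K^{-5},\ \frac{15}{11}K^3$ |
| $C$ | $2,\ -2$ | $(744/7,\ -43/7)$ | $K^3,\ \frac4{21}K^{-1}$ |

Table 1: Steps of the recursion

| | $f$ | $g$ | $11b_1$ | $b_2$ | $a_1$ | $a_2$ |
|---|---|---|---|---|---|---|
| $K^7$ | $28$ | $0$ | $-196$ | $-28$ | $0$ | $0$ |
| $K^{-5}$ | $154$ | $-12$ | $1442$ | $74$ | $-9$ | $1$ |
| $K^3$ | $322$ | $-28$ | $-406$ | $-174$ | $15$ | $1$ |
| $K^{-1}$ | $2667$ | $-240$ | $11571$ | $-123$ | $-27$ | $13$ |

Table 2: The coefficients in (3.6)

In each of the last three rows of Table 1, the first vector-spinor fixes the parameters through (3.9) or (3.12). Reversing $\nu$ gives the second vector-spinor, and (3.7) and (3.8) complete its row of Table 2. Each three-form step imposes three equations on two parameters. Both steps are consistent, which gives two independent checks of the computation.

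## 4. Relationship with the M-Theory Torsions

Corrections from M-theory enter the geometry through the tensors $X$ [5]. The truncation $X_{[2]}{}^c=0$ was adopted in the first paper of [5] and in [7]. Whether the opposite truncation is viable was left open in [6]. At the linearized level it is not.

**Proposition.** *Every off-shell supergeometry has $X_{[5]}{}^c\neq0$. The two minimal ones also have $X_{[2]}{}^c\neq0$ and $J_\alpha\ne0$.*

*Proof.* Suppose $X_{[5]}{}^c=0$. Let $z_1,z_2$ span a totally null plane, and let $\lambda$ lie in the eight-dimensional space annihilated by $z_1\!\cdot\!\Gamma$ and $z_2\!\cdot\!\Gamma$. Then $\lambda\Gamma^a\lambda=0$ and $\lambda\Gamma^{ab}\lambda=\langle\lambda,\lambda\rangle z_1^{[a}z_2^{b]}$, with a nonzero quadratic form. Hence
$$(\lambda D)\,z_1^aH_a(\lambda)\propto\langle\lambda,\lambda\rangle X(z),\qquad X(z)=z_1^az_2^bz_1^c\,X_{ab,c}.$$
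Since $(\lambda D)^2=0$, all eight operators $\lambda D$ annihilate $X(z)$.

At $\bar p$, take $z_1,z_2\perp\bar p$, and consider the $sl(2)\subset so(10)$ with raising operator $z_1\wedge z_2$. The $D$'s have weights $1,0,-1$ with multiplicities $8,16,8$. Our eight operators are those of weight 1, so their kernel in $\Delta$ is its top weight space, of weight 4. A highest weight vector in $Y\otimes\Delta$ that they annihilate must therefore have weight at least 4.

Now $\mathbf{429}=\mathbf{320}\oplus\mathbf{54}\oplus\mathbf{45}\oplus\mathbf{10}$. The vector $X(z)$ lies in the $\mathbf{320}$ and has top weight 3, so the $\mathbf{320}$ vanishes. Next tilt $z_2$, and then $z_1$, towards $\bar p$, keeping the plane null. The first nonzero Taylor coefficient of $X(z)$ is again annihilated by the eight operators. The first order in the tilt of $z_2$, and then the first and second orders in the tilt of $z_1$, give top weight vectors of the $\mathbf{54}$, $\mathbf{45}$ and $\mathbf{10}$. Their weights are 2, 2 and 1, so these components vanish in turn.

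By (B), $X=0$ is then a constraint. Howe's theorem makes the metric conformal to an on-shell one, which contradicts (C).

In (2.6), $X_{\natural(m,n)}$ is a combination, with nonzero coefficients, of $\zeta\sigma_{(m}K_{n)}$ and its mirror. Its level-8 part comes from $K^7$ alone and is nonzero by (3.11). Finally, $J_\alpha\propto D_\alpha\Psi\neq0$ on the second summand. ∎

The spinor $J_\alpha$ vanishes on $\mathbf{54}\otimes\Delta$, which contains no spinor. So $J_\alpha$, in the corrected embedding of [6], carries exactly the compensator, and the tensors $X$ carry exactly the Weyl multiplet. This realizes the structure anticipated in [3]. It also shows that no geometry with $X_{[2]}{}^c=0$ is minimal.

## 5. Concluding Remarks

We have shown that linearized 11D supergravity has exactly two minimal off-shell supergeometries, each with $1{,}802{,}240+1{,}802{,}240$ components. They are more than a thousand times smaller than a single scalar superfield. The Lemma also shows that, if (C) is dropped, $Y$ must still contain a $\mathbf{44}$, $\mathbf{84}$ or $\mathbf{128}$ of Spin(9). The unique smallest geometry is then the Weyl multiplet alone, with $54\cdot2^{15}+54\cdot2^{15}$ components.

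The result has several limits. It is linearized, and it specifies the constraints through their solution (2.6) and not through a list of generators. The three-form is included as a spacetime form, and we have not extended its field strength to a closed superform. We claim no action. Nor do we claim $\kappa$-symmetry of the standard supermembrane in these backgrounds, since that symmetry requires the field equations [14]. Whether either geometry has a nonlinear completion remains open.
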